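\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\La}{\Lambda_\sigma}
\newcommand{\Cr}{C_r^*(G,\sigma)}
\newcommand{\ND}{ND_0^+}
\newcommand{\Ent}{\mathsf H}

\begin{document}

\title{Characterizations of the heat properties for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'edos and Conti showed that the heat problem on a reduced twisted group
C*-algebra is uniquely solvable for all initial data when their heat property
holds. We prove that, for every nonzero negative definite function, solvability
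for a non-meagre set of data, unique solvability for all data in the dual space,
the heat property and subexponential growth of the Haagerup content are all
equivalent. We also show that Kazhdan's property (T) is the only obstruction to
the weak heat property, and that neither of the heat property and the Haagerup
property implies the other. A finitely generated amenable group has the heat
property exactly when it satisfies a uniform Liouville property. Abelian groups
and groups of bounded automata have the heat property, while Thompson's groups
and some groups of intermediate growth do not.
\end{abstract}

\section{Introduction}

Heat flow on the circle instantly turns a continuous function into one whose
Fourier series converges absolutely. In \cite{BC2}, B\'edos and Conti asked what
remains of this phenomenon when $C(\mathbb T)=C_r^*(\Z)$ is replaced by the
reduced twisted $C^*$-algebra $\Cr$ of a countably infinite group, and
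$m\mapsto m^2$ by a negative definite function $d$ on $G$. The flow is then the
semigroup $M_t^d$ which multiplies Fourier coefficients by $e^{-td}$. The pair
$(G,\sigma)$ has the \emph{weak heat property} if, for some $d$, the flow takes at
least one element with a divergent Fourier series to an element with a convergent
one. It has the \emph{heat property} if, for some $d$, the Fourier series of
$M_t^d(x_0)$ converges for all $x_0$ and all $t>0$. Convergence is always meant to
be unconditional and in operator norm.

The main theorem of \cite{BC2} says that the heat property makes the heat problem
uniquely solvable for every initial datum. A converse is given there when $d$ is
bounded away from zero outside a finite set, and data in the von Neumann algebra
are treated under a formally stronger hypothesis. B\'edos and Conti verify the
heat property when $d$ is proper and $G$ has subexponential H-growth in the sense
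of \cite{BC1}, and they show that property (T) rules out the weak heat property.
They ask whether (T) is the only obstruction, and whether the heat property
implies, or follows from, the Haagerup property. To our knowledge these questions
have remained open. We answer them here.

For the weak heat property the answer is positive: for every cocycle $\sigma$,
\[
(G,\sigma)\text{ has the weak heat property}\iff G\text{ does not have property (T)},
\]
cf.~Corollary \ref{weakT}. In fact every unbounded $d$ will do. For the heat
property, we compute the time $\epsilon(d,\sigma)$ after which all Fourier series
converge. With no assumption on $G$, $\sigma$ or $d$, it is given by
\[
\epsilon(d,\sigma)=\limsup_{r\to\infty}\frac1r\log c_\sigma\big(\{g: d(g)\le r\}\big),
\]
where $c_\sigma$ is the twisted Haagerup content, cf.~Theorem \ref{exponent}. This
leads to a sharp form of the main theorem of \cite{BC2}, Theorem \ref{main}. For
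each $d\neq0$ there are only two possibilities. If $\epsilon(d,\sigma)>0$, the
heat problem has no solution for generic $x_0\in\Cr$. If $\epsilon(d,\sigma)=0$, it
has a unique solution even when the datum is an arbitrary bounded functional on
$\Cr$, the analogue of a measure on the circle.

The formula also makes it possible to decide whether specific groups have the heat
property. It does not force $d$ to be proper, and we use this to construct a
finitely presented group with the heat property and without the Haagerup property
(Theorem \ref{nonH}). An amenable group has the heat property if and only if some
$d$ has Poincar\'e exponent zero. The problem of describing the groups with such a
$d$ was raised by Marrakchi and Vaes \cite[Section 10]{MV}, following \cite{AIM},
and they proved that the Liouville property is necessary. We show in Theorem
\ref{entropy} that a uniform version of the Liouville property is necessary and
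sufficient. Uniformity cannot be dropped, since the heat property fails for a group
of intermediate growth (Theorem \ref{intermediate}). This answers another question
in \cite{BC2}. Among the other test cases proposed there, all countable abelian
groups, $S_\infty$ and the first Grigorchuk group have the heat property, whereas
Thompson's groups $F$, $T$ and $V$ do not.

Section 2 fixes notation. Section 3 characterizes the two heat properties, and
Section 4 deals with particular classes of groups. The heat equation is treated in
Section 5. The last section contains some complements and the questions that we
leave open.

\section{Preliminaries}

All groups are countable. Unless stated otherwise, $G$ is infinite, with identity
$e$, and $\sigma\in Z^2(G,\mathbb T)$ is a normalized $2$-cocycle. We omit $\sigma$
from the notation when it is trivial.

\subsection{}
Let $\ND(G)$ be the cone of negative definite functions $d:G\to[0,\infty)$ with
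$d(e)=0$. It is closed under pointwise limits. For $d\in\ND(G)$, the function
$e^{-td}$ is positive definite for each $t>0$, and $d^{1/2}$ is symmetric and
subadditive. Hence a series of elements of $\ND(G)$ which converges on a generating
set defines an element of $\ND(G)$. The group $G$ has property (T) if and only if
every $d\in\ND(G)$ is bounded \cite{AW,BHV}, and it has the Haagerup property if and
only if some $d\in \ND(G)$ is proper \cite{CCJJV}.

If $G$ acts on a set $Y$ and $\Theta:Y\to\R^k$ is any function, then
\begin{equation}\label{cocycle}
g\longmapsto\sum_{y\in Y}|\Theta(gy)-\Theta(y)|^2
\end{equation}
belongs to $\ND(G)$ as soon as it is finite on a generating set, being the squared
norm of a $1$-cocycle. The same holds for right actions.

We write $B_d(r)=\{g: d(g)\le r\}$. The Poincar\'e exponent of $d$ is
\[
\delta(d)=\inf\Big\{s>0:\sum_{g}e^{-sd(g)}<\infty\Big\}
=\limsup_{r\to\infty}\frac1r\log|B_d(r)|\in[0,\infty].
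\]

\subsection{}
We follow the notation of \cite{BC2}. The left regular $\sigma$-projective
representation $\La$ (written $\lambda$ if $\sigma=1$) generates the $C^*$-algebra
$\Cr$ and the von Neumann algebra ${\rm vN}(G,\sigma)$, with canonical trace $\tau$.
An element $x\in{\rm vN}(G,\sigma)$ is determined by its Fourier coefficients
$\widehat x(g)=\tau(x\La(g)^*)$, and $\|\widehat x\|_2=\tau(x^*x)^{1/2}\le\|x\|$. For
finitely supported $f$ we put $\La(f)=\sum_g f(g)\La(g)$.

A series indexed by $G$ is called convergent if the net of its finite partial sums
converges in norm. In that case the finite partial sums are bounded. The space of
$x\in\Cr$ for which $\sum_g\widehat x(g)\La(g)$ converges is denoted by
$CF(G,\sigma)$. It contains $W(G,\sigma)=\{x:\widehat x\in\ell^1(G)\}$. A function
$\varphi$ on $G$ belongs to $MCF(G,\sigma)$ if $\La(g)\mapsto\varphi(g)\La(g)$
extends to a bounded operator on $\Cr$ with range in $CF(G,\sigma)$.

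For $d\in\ND(G)$, the multipliers $e^{-td}$ define a strongly continuous semigroup of
contractions $M_t^d$ on $\Cr$, with normal extensions $\widetilde M_t^d$ to
${\rm vN}(G,\sigma)$. Set
\[
\epsilon(d,\sigma)=\inf\{t>0: e^{-td}\in MCF(G,\sigma)\}\in[0,\infty].
\]
The pair $(G,\sigma)$ has the \emph{heat property w.r.t.~$d$} if
$e^{-td}\in MCF(G,\sigma)$ for all $t>0$, equivalently if $\epsilon(d,\sigma)=0$. It has
the \emph{strong heat property w.r.t.~$d$} if each $\widetilde M_t^d$, $t>0$, maps
${\rm vN}(G,\sigma)$ into $CF(G,\sigma)$. It has the \emph{weak heat property} if
$M_t^d(x_0)\in CF(G,\sigma)$ for some $d$, some $t>0$ and some
$x_0\in\Cr\setminus CF(G,\sigma)$. Finite groups are regarded as having the heat
property.

\subsection{}
For $\varphi:G\to\C$ and $E\subseteq G$, define
\[
N_\sigma(\varphi)=\sup\big\{\|\La(\varphi f)\|: f\text{ finitely supported},\ \|f\|_2\le1\big\},
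\qquad c_\sigma(E)=N_\sigma(1_E).
\]
For $\sigma=1$ and $E$ finite, $c(E)$ is the Haagerup content of \cite{BC1}. It will
be essential to allow infinite sets. By duality in $\ell^2(G)$,
\begin{equation}\label{dual}
N_\sigma(\varphi)^2=\sup_{\|\xi\|_2=\|\eta\|_2=1}\ \sum_{g\in G}|\varphi(g)|^2\,
|\langle\La(g)\xi,\eta\rangle|^2 .
\end{equation}
Therefore $\|\varphi\|_\infty\le N_\sigma(\varphi)\le\|\varphi\|_2$, and
$N_\sigma(\varphi)\le\sum_nN_\sigma(\varphi_n)$ whenever
$|\varphi|\le\sum_n|\varphi_n|$. Multiplication by the unitary $\La(g)$ shows that
$c_\sigma(Eg)=c_\sigma(E)$. If $\varphi$ is supported in a subgroup $H$, then
$N_\sigma(\varphi)$ may be computed in $H$, because $C_r^*(H,\sigma)$ embeds
canonically in $\Cr$.

\begin{lemma}\label{basic}
We have $N_\sigma(\varphi)\le N(\varphi)$, and $N(\varphi)=\|\varphi\|_2$ if $G$ is
amenable. Moreover, $c_\sigma(G)=\infty$ for every infinite group $G$.
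\end{lemma}

\begin{proof}
The first claim follows from the pointwise bound $|\La(f)\xi|\le\lambda(|f|)|\xi|$.
The second holds because $\|\lambda(h)\|=\sum_gh(g)$ for $h\ge0$ on an amenable group.
Finally, the infinite-dimensional $C^*$-algebra $\Cr$ has a self-adjoint element with
infinite spectrum. For each $n$ it thus contains $n$ pairwise orthogonal positive
elements of norm one, and one of them, say $x$, satisfies $\tau(x^2)\le1/n$. If
$c_\sigma(G)$ were finite, density would give
$1=\|x\|\le c_\sigma(G)\|\widehat x\|_2\le c_\sigma(G)n^{-1/2}$ for all $n$.
\end{proof}

We will use the theorem of Tomczak-Jaegermann \cite{TJ} that the dual of a
$C^*$-algebra $A$ has cotype $2$. In particular, there is a constant $C_0$ such that
\begin{equation}\label{cotype}
\Big(\sum_{i=1}^n\|\omega_i\|^2\Big)^{1/2}\le C_0\max_{\pm}\Big\|\sum_{i=1}^n\pm\,\omega_i\Big\|
\qquad\text{for all }\omega_1,\dots,\omega_n\in A^*.
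\end{equation}

\section{Criteria for the heat properties}

\subsection{Multipliers producing convergent series}

For $\varphi:G\to\C$ and a finite set $F\subseteq G$, define an operator on $\Cr$ by
\[
S_F^\varphi(x)=\sum_{g\in F}\varphi(g)\widehat x(g)\La(g).
\]
In the next result, the implication iii) $\Rightarrow$ i) is essentially
\cite[Proposition 4.8]{BC1}. The converse rests on cotype $2$. This is a classical
tool for multipliers of Fourier algebras, see Bo\.zejko \cite{Bo2}, Nebbia \cite{Ne}
and Pisier \cite{Pi}.

\begin{theorem}\label{MCF}
For every $\varphi:G\to\C$ we have
\begin{equation}\label{twosided}
\sup_F\|S_F^\varphi\|\le N_\sigma(\varphi)\le2C_0\sup_F\|S_F^\varphi\|,
\end{equation}
and the following conditions are equivalent:
\begin{itemize}
\item[i)] $\varphi\in MCF(G,\sigma)$.
\item[ii)] $\sum_g\varphi(g)\widehat x(g)\La(g)$ converges for all $x$ in a non-meagre
subset of $\Cr$.
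\item[iii)] $N_\sigma(\varphi)<\infty$.
\end{itemize}
When they hold, $R_\varphi f:=\sum_g\varphi(g)f(g)\La(g)$ converges for every
$f\in\ell^2(G)$, and $R_\varphi:\ell^2(G)\to\Cr$ has norm $N_\sigma(\varphi)$.
\end{theorem}

\begin{proof}
The first inequality follows from $\|\widehat x\|_2\le\|x\|$. For the second, fix unit
vectors $\xi,\eta$, and put $\omega(x)=\langle x\xi,\eta\rangle$ and
$\omega_g=\omega\circ S^\varphi_{\{g\}}$. The functional $x\mapsto\widehat x(g)$ has
norm one, so $\|\omega_g\|=|\varphi(g)|\,|\langle\La(g)\xi,\eta\rangle|$. A choice of
signs on a finite set $F$ splits it into $F_+$ and $F_-$, and
\[
\sum_{g\in F}\pm\,\omega_g=\omega\circ\big(S^\varphi_{F_+}-S^\varphi_{F_-}\big).
\]
Now (\ref{cotype}) and (\ref{dual}) give the second inequality.

Clearly i) implies ii). If ii) holds, the operators $S_F^\varphi$ are pointwise bounded
on a non-meagre set. By the Banach--Steinhaus theorem they are uniformly bounded, and
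iii) follows from (\ref{twosided}). If iii) holds and $f\in\ell^2(G)$, then
$\|\sum_{g\in F}\varphi(g)f(g)\La(g)\|\le N_\sigma(\varphi)\|f1_F\|_2$ for all finite $F$.
Cauchy's criterion gives the last assertion, and $f=\widehat x$ gives i).
\end{proof}

The following statements settle two problems mentioned in \cite{BC2}. For $\sigma=1$,
the first is due to Bo\.zejko \cite{Bo1}; see also \cite{Ch}.

\begin{corollary}
We always have $CF(G,\sigma)\ne\Cr$. Moreover, $MCF(G)=\ell^2(G)$ if and only if $G$ is
amenable.
\end{corollary}

\begin{proof}
In view of Lemma \ref{basic} and Theorem \ref{MCF}, only the ``only if'' part needs a
proof. By (\ref{dual}), $N$ is a complete norm on $MCF(G)$. If $MCF(G)=\ell^2(G)$, the
open mapping theorem gives $\|\cdot\|_2\le CN(\cdot)$ for some $C$. For unit vectors we
have $|\langle\lambda(g)\xi,\eta\rangle|^2\le\langle\lambda(g)|\xi|,|\eta|\rangle$. Hence
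every finitely supported probability measure $\mu$ satisfies
$1\le C^2N(\sqrt\mu)^2\le C^2\|\lambda(\mu)\|$. Applying this to convolution powers gives
$\|\lambda(\mu)\|=1$, so $G$ is amenable by Kesten's criterion.
\end{proof}

\subsection{The weak heat property}

Translating a polynomial does not change the norms of its partial sums, but it can move
the support to a region where $e^{-td}$ is very small. This is the idea of the next proof.

\begin{theorem}\label{weak}
Let $d\in\ND(G)$ be unbounded. Then there is $x_0\in\Cr\setminus CF(G,\sigma)$ such that
$M_t^d(x_0)\in W(G,\sigma)$ for every $t>0$.
\end{theorem}

\begin{proof}
Write $S_F=S_F^1$. By Lemma \ref{basic} and (\ref{twosided}), $\sup_F\|S_F\|=\infty$. So
there are $y_n\in\Cr$, with $E_n={\rm supp}\,\widehat{y_n}$ finite, and sets
$F_n\subseteq E_n$, such that
\[
\|y_n\|\le2^{-n},\qquad\|S_{F_n}(y_n)\|\ge1 .
\]
Since $d$ is unbounded and $d(hg)^{1/2}\ge d(g)^{1/2}-d(h)^{1/2}$, the minimum of $d$ on
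$E_ng$ can be made arbitrarily large. Choose $g_n$ inductively so that
$r_n=\min_{E_ng_n}d$ exceeds all values of $d$ on $\bigcup_{k<n}E_kg_k$, and so that
$e^{-r_n/n}\|\widehat{y_n}\|_1\le2^{-n}$. Put
\[
x_0=\sum_{n=1}^\infty y_n\La(g_n)\in\Cr .
\]
The sets $E_ng_n$ are pairwise disjoint, so $S_{F_ng_n}(x_0)=S_{F_n}(y_n)\La(g_n)$ has
norm at least $1$ for all $n$. Cauchy's criterion fails, and $x_0\notin CF(G,\sigma)$. On
the other hand, for $t>0$,
\[
\sum_ge^{-td(g)}|\widehat{x_0}(g)|\le\sum_ne^{-tr_n}\|\widehat{y_n}\|_1<\infty,
\]
because the $n$th term is at most $2^{-n}$ once $n\ge1/t$.
\end{proof}

Together with \cite[Corollary 3.5]{BC2}, which provides the opposite implication, this gives:

\begin{corollary}\label{weakT}
For every $\sigma$, the pair $(G,\sigma)$ has the weak heat property if and only if $G$
does not have property {\rm(T)}.
\end{corollary}

\subsection{The heat property}

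\begin{theorem}\label{exponent}
For every $d\in\ND(G)$,
\[
\epsilon(d,\sigma)=\inf\{t>0:N_\sigma(e^{-td})<\infty\}
=\limsup_{r\to\infty}\frac1r\log c_\sigma(B_d(r)).
\]
In particular $\epsilon(d,\sigma)\le\epsilon(d)\le\delta(d)/2$, and
$\epsilon(d)=\delta(d)/2$ when $G$ is amenable.
\end{theorem}

\begin{proof}
The first equality is Theorem \ref{MCF}. The pointwise bounds
$1_{B_d(r)}\le e^{tr}e^{-td}$ and $e^{-td}\le\sum_{n\ge0}e^{-tn}1_{B_d(n+1)}$ give
\[
e^{-tr}c_\sigma(B_d(r))\le N_\sigma(e^{-td})\le\sum_{n\ge0}e^{-tn}c_\sigma(B_d(n+1)),
\]
whence the second equality. The rest follows from Lemma \ref{basic} and
$N\le\|\cdot\|_2$.
\end{proof}

Thus the heat property of $G$ implies that of $(G,\sigma)$ for every $\sigma$. For proper
$d$ and $\sigma=1$, the sufficient condition of subexponential H-growth found in \cite{BC2}
is also necessary. Properness itself is not necessary.

\begin{example}\label{free}
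Let $\F$ be a free group of finite or countably infinite rank, with word length $|\cdot|$.
Haagerup \cite{Ha2} showed that $|\cdot|$ is negative definite and that
$c(\{w:|w|=k\})\le k+1$. This bound does not depend on the rank, so it holds in infinite
rank too. Hence $N(e^{-t|\cdot|})<\infty$ for all $t>0$. So $\F_\infty$ has the heat
property w.r.t.~a function which is not proper, and
$MCF(\F_\infty)\not\subseteq c_0(\F_\infty)$.
\end{example}

\begin{theorem}\label{local}
$(G,\sigma)$ has the heat property if and only if $(H,\sigma)$ has it for every finitely
generated subgroup $H$ of $G$.
\end{theorem}

\begin{proof}
Necessity follows by restricting $d$. Conversely, write $G=\{g_1,g_2,\dots\}$ and
$G_n=\langle g_1,\dots,g_n\rangle$. Choose $d_n\in\ND(G_n)$ with $\epsilon(d_n,\sigma)=0$,
scaled so that $d_n(g_i)\le2^{-n}$ for $i\le n$. By Theorem \ref{exponent} there are numbers
$0<w_1<w_2<\cdots$ tending to infinity with
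\[
c_\sigma(B_{d_{n+1}}(2r))\le e^{r/n}\qquad\text{for all }r\ge w_n/2 .
\]
Let $\chi_n$ equal $e^{-d_n/w_n}$ on $G_n$ and $0$ elsewhere. It is positive definite on
$G$, so $\psi_n=w_n(1-\chi_n)\in\ND(G)$. As $\psi_n\le d_n$ on $G_n$, the sum
$d=\sum_n\psi_n$ belongs to $\ND(G)$.

Suppose $w_n/2\le r<w_{n+1}/2$ and $d(g)\le r$. Then $\chi_{n+1}(g)>1/2$, so
$g\in G_{n+1}$. Since $s\le2(1-e^{-s})$ for $0\le s\le\log2$, we also get
$d_{n+1}(g)\le2\psi_{n+1}(g)\le2r$. Hence $c_\sigma(B_d(r))\le e^{r/n}$ for such $r$, and
$\epsilon(d,\sigma)=0$.
\end{proof}

Finitely generated groups of polynomial growth have the heat property, as is deduced in
\cite{BC2} from a theorem of Cipriani and Sauvageot \cite{CS}. We therefore obtain:

\begin{corollary}
Every countable locally virtually nilpotent group has the heat property. This includes all
countable abelian groups and all countable locally finite groups, such as $S_\infty$.
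\end{corollary}

\section{Groups with and without the heat property}

\subsection{A group without the Haagerup property}

The following estimate is the usual argument for rapid decay of split extensions.

\begin{lemma}\label{semi}
Let $G=K\rtimes\Gamma$, and let $\varphi(w\gamma)=\varphi_1(w)\varphi_2(\gamma)$ for
$w\in K$, $\gamma\in\Gamma$. Then $N(\varphi)\le N(\varphi_1)N(\varphi_2)$.
\end{lemma}

\begin{proof}
Let $f$ be finitely supported, and put $f_\gamma(w)=f(w\gamma)$ and
$h(\gamma)=\|f_\gamma\|_2$. Then
$\lambda(\varphi f)=\sum_\gamma\varphi_2(\gamma)\lambda(\varphi_1f_\gamma)\lambda(\gamma)$.
The term indexed by $\gamma$ maps $\ell^2(K\beta)$ into $\ell^2(K\gamma\beta)$ for each
$\beta\in\Gamma$, with norm at most $N(\varphi_1)|\varphi_2(\gamma)|h(\gamma)$. The norm of
a block matrix is at most the norm of the matrix of norms of its blocks. So
\[
\|\lambda(\varphi f)\|\le N(\varphi_1)\,\|\lambda_\Gamma(|\varphi_2|h)\|
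\le N(\varphi_1)N(\varphi_2)\|f\|_2.\qedhere
\]
\end{proof}

Chifan and Ioana \cite[Theorem 3.1]{CI} showed that if $\Gamma$ acts on an abelian group $K$
through a quotient with property (T), then the orbits in $K$ have relative property (T) in
$K\rtimes\Gamma$. An infinite orbit of this kind prevents the heat property, by Theorem
\ref{exponent}. We adapt their argument to a free group $K$, using the standard form of a
von Neumann algebra in place of spectral measures.

\begin{theorem}\label{nonH}
There is a finitely presented group which has the heat property but not the Haagerup
property.
\end{theorem}

\begin{proof}
Let $Q=SL(3,\Z)$. The Rips construction \cite{Ri} gives a finitely presented $C'(1/6)$
group $\Gamma$ and a surjection $q:\Gamma\to Q$ with finitely generated kernel. By
\cite{Wi}, $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex. The
combinatorial displacement $d_\Gamma$ of a vertex is negative definite \cite{NR} and
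quasi-isometric to the word length. Since $\Gamma$ is hyperbolic, the Haagerup content of
its balls grows polynomially \cite{dlH}. Hence $\epsilon(d_\Gamma)=0$.

Let $\F$ be the free group on $\{a_x\}_{x\in Q}$, let $Q$ act on it by
$\alpha_y(a_x)=a_{yx}$, and set
\[
G=\F\rtimes_{\alpha\circ q}\Gamma .
\]
This group is obtained from $\Gamma*\langle a_e\rangle$ by making $a_e$ commute with a
finite generating set of $\ker q$, so it is finitely presented. Put
$d(w\gamma)=|w|+d_\Gamma(\gamma)$. As $\alpha$ preserves word length,
\[
d\big((w\gamma)^{-1}w'\gamma'\big)=|w^{-1}w'|+d_\Gamma(\gamma^{-1}\gamma'),
\]
so $d\in\ND(G)$. By Lemma \ref{semi} and Example \ref{free}, $N(e^{-td})<\infty$ for all
$t>0$. Thus $G$ has the heat property.

It remains to show that every $\psi\in\ND(G)$ is bounded on the infinite set
$\{a_x\}_{x\in Q}$. Let $(\pi_t,\zeta_t)$ be the GNS pair of $e^{-t\psi}$, and let
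$\omega_t=\langle\pi_t(\cdot)\zeta_t,\zeta_t\rangle$, viewed as a state of the full
$C^*$-algebra $C^*(\F)$. For $\gamma\in\Gamma$, the state $\omega_t\circ\alpha_{q(\gamma)}^{-1}$
is given by the vector $\pi_t(\gamma)\zeta_t$. Hence
\begin{equation}\label{almost}
\|\omega_t\circ\alpha_{q(\gamma)}^{-1}-\omega_t\|\le2\|\pi_t(\gamma)\zeta_t-\zeta_t\|
\longrightarrow0\qquad(t\to0^+).
\end{equation}
The standard form of $C^*(\F)^{**}$ \cite{Ha1} provides a unit vector $\xi_\omega$ for each
state $\omega$ of $C^*(\F)$, and a unitary representation $U$ of $Q$, such that
\[
U_x\xi_\omega=\xi_{\omega\circ\alpha_x^{-1}},\qquad
\|\xi_\omega-\xi_{\omega'}\|^2\le\|\omega-\omega'\|\le2\|\xi_\omega-\xi_{\omega'}\| .
\]
By (\ref{almost}) the vectors $\xi_{\omega_t}$ are almost $U$-invariant. Since $Q$ has
property (T), their distance to the space of invariant vectors tends to $0$. Therefore
$\sup_{x\in Q}\|\omega_t\circ\alpha_x-\omega_t\|\to0$. Evaluating at $a_e$, we find
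\[
\sup_{x\in Q}\big|e^{-t\psi(a_x)}-e^{-t\psi(a_e)}\big|\longrightarrow0\qquad(t\to0^+).
\]
So for some $t>0$ we have $e^{-t\psi(a_x)}\ge1/2$ for all $x\in Q$, as required.
\end{proof}

For a finitely generated example one may simply take $\Gamma$ to be a free group of finite
rank mapping onto $Q$.

\subsection{Amenable groups}

By Theorem \ref{local} it suffices to consider finitely generated groups. In this subsection,
a \emph{measure} is a finitely supported probability measure on $G$. For a measure $\nu$,
write $\nu(d)=\sum_g\nu(g)d(g)$, and let
\[
\Ent(\nu)=-\sum_g\nu(g)\log\nu(g),\qquad
\mathcal E_\nu(\xi)=\sum_g\nu(g)\|\lambda(g)\xi-\xi\|_2^2\quad(\xi\in\ell^2(G))
\]
be its entropy and its Dirichlet form. Fix a symmetric measure $\mu$ whose support generates
$G$. By \cite{KV}, $\mu$ has the Liouville property, i.e., trivial Poisson boundary, if and
only if $\Ent(\mu^{*n})/n\to0$. Let $\mathcal P(\mu)$ be the set of symmetric measures $\nu$
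with $\mathcal E_\nu\le\mathcal E_\mu$.

\begin{theorem}\label{entropy}
Let $G$ be finitely generated and amenable. The following conditions are equivalent:
\begin{itemize}
\item[i)] $G$ has the heat property.
\item[ii)] $\delta(d)=0$ for some $d\in\ND(G)$.
\item[iii)] $\Ent(\nu^{*n})/n\to0$ as $n\to\infty$, uniformly for $\nu\in\mathcal P(\mu)$.
\end{itemize}
\end{theorem}

The implication ii) $\Rightarrow$ iii) is a uniform version of the result of Marrakchi and
Vaes \cite[Section 10]{MV}. The main point is the converse.

\begin{proof}
Conditions i) and ii) are equivalent by Theorem \ref{exponent}. We first note that a symmetric
measure $\nu$ satisfies
\begin{equation}\label{compare}
\nu\in\mathcal P(\mu)\iff\nu(d)\le\mu(d)\ \text{ for all }d\in\ND(G).
\end{equation}
Indeed, $g\mapsto\|\lambda(g)\xi-\xi\|_2^2$ lies in $\ND(G)$, which gives one direction. If
$\nu\in\mathcal P(\mu)$, then $\lambda(\nu)-\lambda(\mu)\ge0$. By amenability $e^{-td}$ defines
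a state of $C_r^*(G)$, so $\nu(1-e^{-td})\le\mu(1-e^{-td})$. Dividing by $t$ and letting
$t\to0$ gives the other direction. We will also use the Gibbs formula
\begin{equation}\label{gibbs}
\log\sum_{g\in F}e^{-sd(g)}=\max_{{\rm supp}\,\rho\subseteq F}\big(\Ent(\rho)-s\rho(d)\big)
\qquad(F\subseteq G\text{ finite and nonempty}).
\end{equation}

ii) $\Rightarrow$ iii). Let $\nu\in\mathcal P(\mu)$. In the GNS representation of $e^{-td}$,
$\nu$ acts as a self-adjoint contraction. Since $1-x^n\le n(1-x)$ on $[-1,1]$, we get
$\nu^{*n}(1-e^{-td})\le n\,\nu(1-e^{-td})$. This yields the well-known inequality
$\nu^{*n}(d)\le n\,\nu(d)$. By (\ref{compare}) and (\ref{gibbs}),
\[
\Ent(\nu^{*n})\le sn\,\mu(d)+\log\sum_{g\in G}e^{-sd(g)}
\]
for every $s>0$. The last sum is finite, so iii) follows.

iii) $\Rightarrow$ ii). The set $\mathcal D=\{d\in\ND(G):\mu(d)\le1\}$ is convex. It is compact
for pointwise convergence, since $d^{1/2}$ is subadditive and ${\rm supp}\,\mu$ generates $G$.
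For a measure $\rho$ put $\kappa(\rho)=\max_{d\in\mathcal D}\rho(d)$, so that
$\rho(d)\le\kappa(\rho)\mu(d)$ for all $d\in\ND(G)$.

Fix $s>0$, and choose $n_0\ge1$ such that $\Ent(\nu^{*n})\le sn/2$ for all $n\ge n_0$ and
$\nu\in\mathcal P(\mu)$. Given a measure $\rho$, set
\[
\bar\rho(g)=\tfrac12\big(\rho(g)+\rho(g^{-1})\big),\qquad n=n_0+\lceil\kappa(\rho)\rceil,\qquad
\nu=\big(1-\tfrac1n\big)\delta_e+\tfrac1n\bar\rho .
\]
Then $\nu\in\mathcal P(\mu)$ by (\ref{compare}). The measure $\nu^{*n}$ is a convex combination
of the powers $\bar\rho^{*j}$, in which $j=0$ has weight $(1-1/n)^n\le1/2$. Entropy is concave,
and $\Ent(\bar\rho^{*j})\ge\Ent(\bar\rho)\ge\Ent(\rho)$ for $j\ge1$. Hence
$\Ent(\rho)\le2\Ent(\nu^{*n})\le sn$. With $C=s(n_0+1)$, we have shown that
\[
\Ent(\rho)-s\kappa(\rho)\le C\qquad\text{for every measure }\rho .
\]
Let $F$ be finite. The expression $\Ent(\rho)-s\rho(d)$ is continuous, affine in
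$d\in\mathcal D$, and concave in $\rho$ on the simplex of measures supported in $F$. By
(\ref{gibbs}) and the minimax theorem,
\[
\min_{d\in\mathcal D}\ \log\sum_{g\in F}e^{-sd(g)}
=\max_{{\rm supp}\,\rho\subseteq F}\big(\Ent(\rho)-s\kappa(\rho)\big)\le C .
\]
Letting $F$ increase to $G$ and using compactness, we obtain $d_s\in\mathcal D$ with
$\sum_{g\in G}e^{-sd_s(g)}\le e^C$. Finally, let $d=\sum_{k\ge1}2^{-k}d_{4^{-k}}\in\mathcal D$.
Then $2^{-k}d\ge4^{-k}d_{4^{-k}}$, so $\delta(d)\le2^{-k}$ for every $k$.
\end{proof}

\begin{corollary}\label{thompson}
Thompson's groups $F$, $T$ and $V$ do not have the heat property, although they have the
Haagerup property \cite{Fa}.
\end{corollary}

\begin{proof}
Brin \cite{Br} constructed a finitely generated elementary amenable subgroup $H$ of $F$ which
is not solvable. Stankov \cite{St} proved that on a finitely generated non-solvable subgroup of
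Monod's group $H(\Z)$, which contains $F$, every finitely supported measure generating the
subgroup as a semigroup has nontrivial Poisson boundary. So condition iii) fails for $H$,
already at $\nu=\mu$. The heat property passes to subgroups, and $H\le F\le T\le V$.
\end{proof}

For lamplighter groups the Liouville property turns out to be the only obstruction. The
multiscale cocycles below are in the spirit of those of Naor and Peres \cite{NP}.

\begin{proposition}\label{lamp}
The group $L_k=\Z_2\wr\Z^k$ has the heat property if and only if $k\le2$. For every $k$ there is
$d'\in\ND(L_k)$ with $\delta(d')<\infty$.
\end{proposition}

\begin{proof}
For $k\ge3$, simple random walk on $L_k$ is not Liouville \cite{KV}, so the heat property fails.

Write the elements of $L_k$ as pairs $(U,x)$, with $U\subseteq\Z^k$ finite and $x\in\Z^k$, so that
$(U,x)(U',x')=(U\triangle(x+U'),x+x')$. Let $Q\subseteq\Z^k$ be finite, and let $\phi:\Z^k\to\R$
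vanish on $Q$ and have finite energy $E(\phi)=\sum_{z\sim z'}|\phi(z)-\phi(z')|^2$. The group acts on
the pairs $(Z,z)$, $Z\subseteq Q$, $z\in\Z^k$, by
\[
(Z,z)\cdot(U,x)=\big(Z\triangle(Q\cap(z+U)),\,z+x\big).
\]
Let $d_{Q,\phi}$ be given by (\ref{cocycle}), with $\Theta(\emptyset,z)=\phi(z)$ and $\Theta(Z,z)=0$
for $Z\neq\emptyset$. It vanishes at the generator $(\{0\},0)$ and is at most $E(\phi)$ on the unit
translations. The points $(\emptyset,z)$ with $z\in Q-U$ show that
\begin{equation}\label{lamplower}
d_{Q,\phi}(U,x)\ge\sum_{z\in Q-U}\phi(z)^2 .
\end{equation}

For $j\ge0$, take $Q_j=[-2^j,2^j]^k\cap\Z^k$ and
$\phi_j(z)=\min\{1,2^{-j}{\rm dist}_\infty(z,Q_j)\}$. Then $E(\phi_j)=O(2^{j(k-2)})$, so
\[
d'(U,x)=|x|^2+\sum_{j\ge0}2^{-j(k-1)}d_{Q_j,\phi_j}(U,x)
\]
defines an element of $\ND(L_k)$. Call a dyadic cube of side $2^j$ \emph{near} if it meets
$Q_{j+1}$, and \emph{far} otherwise. There are $5^k$ near cubes of each side. Let $n_j(U)$ be the
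number of far cubes of side $2^j$ which meet $U$. If $D$ is such a cube, then $-D\subseteq Q_j-U$
and $\phi_j=1$ on $-D$. So (\ref{lamplower}) gives
\[
d'(U,x)\ge|x|^2+\sum_j2^jn_j(U).
\]

Let $r\ge2$ and $J=\lfloor\log_2r\rfloor+1$. If $d'(U,x)\le r$, then $n_J(U)=0$. The set $U$ is then
determined by recording which near cubes of side $2^J$ meet it and, successively, for each cube of
side $2^j\geq 2$ meeting it, which of its $2^k$ dyadic children do. This takes at most
$5^k+2^k\sum_{j=1}^J(5^k+n_j(U))$ bits. There are $O(r^{k/2})$ choices for $x$. Thus, for a constant
$C$ depending only on $k$,
\begin{equation}\label{count}
\log\Big|\Big\{(U,x)\in B_{d'}(r):\sum_jn_j(U)\le M\Big\}\Big|\le C(M+\log r).
\end{equation}
Taking $M=r$ gives $\delta(d')<\infty$.

If $k\le2$, the function $\phi(z)=\log(1+\log(1+|z|))$ has finite energy and tends to infinity. Put
$d=d'+d_{\{0\},\phi}$. By (\ref{lamplower}), for each $i\ge1$ there is a constant $C_i$ with
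$|U|\le C_i+d(U,x)/i^2$. Since $n_j(U)\le|U|$, on $B_d(r)$ we have
\[
\sum_jn_j(U)\le i|U|+2^{-i}d'(U,x)\le iC_i+2r/i .
\]
Now (\ref{count}) gives $\delta(d)\le2C/i$ for every $i$.
\end{proof}

\subsection{Groups of bounded automata}

Let $X$ be a finite alphabet. For an automorphism $g$ of the rooted tree of words over $X$, the
section $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{hv}\,h|_v$. The group
$\mathfrak{BA}(X)$ consists of those $g$ which have finitely many distinct sections and for which
$|\{v\in X^n:g|_v\ne e\}|$ is bounded in $n$. Groups of this form contain the first Grigorchuk group,
the Gupta--Sidki group and the Basilica group. They are amenable by a theorem of Bartholdi,
Kaimanovich and Nekrashevych \cite{BKN}. The resistance estimate used below is the one which gives the
Liouville property in \cite[Section 5.3]{AAMV}. We turn it into a negative definite function.

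\begin{theorem}\label{automata}
Every finitely generated subgroup of $\mathfrak{BA}(X)$ admits a negative definite function $d$ with
$\delta(d)=0$. Hence every subgroup of $\mathfrak{BA}(X)$ has the heat property.
\end{theorem}

\begin{proof}
Let $X=\{0,\dots,m-1\}$ with $m\ge2$. Let $A={\rm Sym}(X)$ act on the first letter of a word. Let $B$ be
the finite group of automorphisms $b$ of the form
\[
b(0w)=0\,b(w),\qquad b(xw)=\pi(x)\,a_x(w)\quad(x\ne0),
\]
where $\pi\in{\rm Sym}(X\setminus\{0\})$ and $a_x\in A$. The \emph{mother group} is
$\mathfrak M=\mathfrak M(X)=\langle A,B\rangle$. By \cite[Theorem 3.3]{BKN}, each finitely generated
subgroup of $\mathfrak{BA}(X)$ embeds in the permutational wreath product
$\mathfrak M(X^l)\wr{\rm Sym}(X^l)$ for some $l$. If $\delta(d)=0$, then the function
$(g_i)_i\,\pi\mapsto\sum_id(g_i)$ on such a wreath product is negative definite and has exponent $0$. In
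view of Theorem \ref{local}, it is therefore enough to treat $\mathfrak M$.

Fix $n\ge1$. The \emph{pattern} of $v\in X^n$ is the binary word $\omega$ obtained by replacing each
nonzero letter by $1$. Let $p(v)$ be its position in the reflected Gray code, that is,
$p(v)=\sum_i\beta_i2^{i-1}$, where $\beta_i\in\{0,1\}$ is the parity of $\omega_i+\dots+\omega_n$. An element
of $A\cup B$ either preserves the pattern, or flips its first bit, or flips the bit following its first $1$.
In each case $p$ changes by at most $1$. Moreover, $p(0^n)=0$ and $p(0^{n-1}x)=2^n-1$ for $x\ne0$.

Let $k_j=|p^{-1}(j)|$. A pattern with $i$ ones has $(m-1)^i$ preimages, and consecutive patterns differ in one
bit. So $k_{j+1}\le(m-1)k_j$ and $\sum_j1/k_j=(m/(m-1))^n$. Put $r_j=1/(k_j+k_{j+1})$ for $0\le j\le2^n-2$, and
\[
R_n=\sum_jr_j\ \ge\ \frac1m\Big(\Big(\frac m{m-1}\Big)^n-1\Big),\qquad
\phi(v)=\frac1{R_n}\sum_{j\ge p(v)}r_j .
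\]
Then $\phi(0^n)=1$ and $\phi(0^{n-1}x)=0$ for $x\neq0$. For $s\in A\cup B$,
\begin{equation}\label{energy}
\sum_{v\in X^n}|\phi(sv)-\phi(v)|^2\le\sum_j(k_j+k_{j+1})\frac{r_j^2}{R_n^2}=\frac1{R_n}.
\end{equation}

Let $\mathfrak M$ act on $X^n\times\mathfrak M$ by $g(v,h)=(gv,\,g|_v\,h)$, and let $d_n$ be given by
(\ref{cocycle}) with
\[
\Theta(v,h)=\big(\phi(v)1_B(h),\ (1-\phi(v))1_A(h)\big)\in\R^2 .
\]
Let $s\in A\cup B$. If $s|_v\ne e$, there are two possibilities. Either $v=sv=0^n$ and $s|_v\in B$, or both $v$
and $sv$ are of the form $0^{n-1}x$ with $x\ne0$ and $s|_v\in A$. In both cases $\Theta(s(v,h))=\Theta(v,h)$ for
all $h$. So only the vertices with $s|_v=e$ contribute to $d_n(s)$, and (\ref{energy}) gives
$d_n(s)\le(|A|+|B|)/R_n$. As $R_n$ grows exponentially,
\[
d=\sum_{n\ge1}n\,d_n\in\ND(\mathfrak M).
\]

For $g\in\mathfrak M$, let $T(g)$ be the set of words $v$ with $g|_v\notin A\cup B$. It is closed under taking
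prefixes, because $A\cup B$ is closed under taking sections. If $v\in T(g)\cap X^n$, then $\Theta(g(v,e))=0$,
while $|\Theta(v,e)|^2\ge1/2$. Thus $|T(g)\cap X^n|\le2d_n(g)$, and for every $i\ge1$,
\begin{equation}\label{portrait}
|T(g)|\le m^i+2d(g)/i .
\end{equation}
Consider the finite tree formed by the root and the children of the vertices in $T(g)$. Label each $v\in T(g)$ by
the permutation of $X$ induced by $g|_v$. Label each leaf $v$ by $g|_v\in A\cup B$, marked as a leaf. Read in
depth-first order, the labels form a word of length $m|T(g)|+1$ over a fixed finite alphabet, and this word
determines $g$. Hence there is a constant $C$ such that at most $C^{j+1}$ elements satisfy $|T(g)|\le j$. By
(\ref{portrait}), $\delta(d)\le(2\log C)/i$ for every $i$.
\end{proof}

\subsection{A group of intermediate growth}

It is asked in \cite{BC2} whether every group of intermediate growth has subexponential growth w.r.t.~some proper
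negative definite function. Theorem \ref{automata} shows that the first Grigorchuk group does. In general the answer
is negative. The construction is a variant of those of Bartholdi and Erschler \cite{BE1,BE2}, to whom the idea of
inserting expanders in groups of intermediate growth is due.

\begin{theorem}\label{intermediate}
There is a finitely generated group $\Omega$ of intermediate growth such that $\epsilon(d)=\delta(d)=\infty$ for every
$d\in\ND(\Omega)$.
\end{theorem}

\begin{proof}
Let $P$ be the first Grigorchuk group, acting on $\{0,1\}^{\mathbb N}$. Its standard generating set $S$ consists of the
flip of the first letter and the three nontrivial elements of a Klein group $K$ directed along $o=111\cdots$. The orbit
$Y=Po$ is dense. We use the following fact \cite[Section 5]{BE1}: if $H$ is finitely generated of subexponential growth,
then the restricted permutational wreath product $H\wr_YP$ has subexponential growth.

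For $g\in P$ and $y\in Y$, the sections $g|_{y_1\cdots y_{3n}}$ are eventually equal to an element $\beta(g,y)\in K$, and
$\beta(g,\cdot)$ is finitely supported. This is clear for $g\in S$, and follows in general from the product rule for
sections. (This is the germ cocycle, cf.~\cite{Er}.) So $P$ acts on $Y\times K$ by $g(y,k)=(gy,\beta(g,y)k)$. Each element of
the stabilizer $P^0$ of $(o,e)$ fixes a neighbourhood of $o$ pointwise. Let $I$ be the set of the six pairs $jk$ of distinct
elements of $\{1,2,3\}$. The group $\Gamma_0=\Z^I\wr_{Y\times K}P$ embeds, by means of $\beta$, in $(\Z^I\wr K)\wr_YP$, which
has subexponential growth.

Let $\Phi$ be the free group on $S\sqcup\{f_\iota\}_{\iota\in I}$. We define homomorphisms $\pi_i:\Phi\to\Gamma_i$, $i\ge0$,
each sending $S$ identically to $S\subseteq P$. The map $\pi_0$ sends $f_\iota$ to the $\iota$th basis vector of $\Z^I$,
placed at $(o,e)$. For $i\ge1$ we take $\Gamma_i=SL(3,\Z/p_i)\wr_YP$, and $\pi_i$ sends $f_\iota$ to the elementary matrix
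$E_\iota(t_i)$, placed at a point $y_{i,\iota}\in Y$. Put
\[
\Omega_i=\Phi\Big/\bigcap_{l\le i}\ker\pi_l,\qquad\Omega=\Phi\Big/\bigcap_{l\ge0}\ker\pi_l .
\]
Each $\Omega_i$ embeds in $\Gamma_0\times\dots\times\Gamma_i$, so it has subexponential growth. Starting from $m_0=\ell_0=0$,
we choose the parameters at stage $i\ge1$ in the following order.
\begin{itemize}
\item[a)] Choose $m_i>\max\{m_{i-1},\ell_{i-1}\}$ such that the ball of radius $m_i$ in $\Omega_{i-1}$ has at most
$e^{m_i/i}$ elements.
\item[b)] Choose six points $y_{i,\iota}$ at mutual distance $>4m_i$ in the Schreier graph of $Y$, all fixed by the elements
of $P^0$ of length at most $4m_i$. This is possible since each neighbourhood of $o$ contains infinitely many points of $Y$.
\item[c)] Choose words $g_\iota$ in $S$ with $g_\iota y_{i,\iota}=o$, and let $q=\prod_{1\le l<i}|SL(3,\Z/p_l)|$. For
$\{j,h,k\}=\{1,2,3\}$ put
\[
w_{i,jk}=\big[g_{jh}f_{jh}g_{jh}^{-1},\ g_{hk}f_{hk}g_{hk}^{-1}\big]^{q^2}\in\Phi .
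\]
Let $\ell_i$ be the largest length of these six words.
\item[d)] Choose a prime $p_i>\max\{q,e^{i\ell_i^2}\}$, and let $t_i=q^{-1}\in\Z/p_i$.
\end{itemize}

We claim that
\begin{equation}\label{relations}
\text{every }w\in\ker\pi_0\text{ of length at most }2m_i\text{ lies in }\ker\pi_i .
\end{equation}
Write $w=\big(\prod_rh_rf_{\iota_r}^{\pm1}h_r^{-1}\big)h$, where $h_r$ and $h$ are words in $S$ of length at most $2m_i$. As
$\pi_0(w)=e$, the word $h$ is trivial in $P$, and the exponents add up to zero over each class of factors having the same
$\iota_r$ and the same coset $h_rP^0$. Under $\pi_i$, the $r$th factor becomes $E_{\iota_r}(\pm t_i)$ placed at
$h_ry_{i,\iota_r}$. By b), factors with different $\iota_r$ are placed at different points, so all the factors commute. Again
by b), factors in the same class are placed at the same point, so they cancel. This proves (\ref{relations}).

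Applying (\ref{relations}) to all indices $l\ge i$, we see that the ball of radius $m_i$ in $\Omega$ injects into
$\Omega_{i-1}$. By a) and submultiplicativity, $\Omega$ has subexponential growth. It maps onto $P$, so its growth is
intermediate.

The words $w_{i,\iota}$ are killed by $\pi_0$, since $\Z^I$ is abelian. They are killed by $\pi_l$ for $1\le l<i$ by the
choice of $q$, and for $l>i$ by (\ref{relations}). Finally, $\pi_i(w_{i,\iota})$ is $E_\iota(q^2t_i^2)=E_\iota(1)$ placed at
$o$. So $\Omega$ contains a copy $H_i$ of $SL(3,\Z/p_i)$ whose elementary generators have length at most $\ell_i$.

There is a constant $C$ such that $\sup\psi\le C\max_\iota\psi(E_\iota(1))$ for all $\psi\in\ND(SL(3,\Z))$. Otherwise, a sum
of suitably scaled counterexamples would be unbounded, contradicting property (T). Let $d\in\ND(\Omega)$, and let $D$ be its
maximum on the generators. Pulling $d|_{H_i}$ back to $SL(3,\Z)$ gives $d\le CD\ell_i^2$ on $H_i$. Hence, for every $s>0$,
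\[
\sum_{g\in\Omega}e^{-sd(g)}\ge|H_i|\,e^{-sCD\ell_i^2}\ge e^{(i-sCD)\ell_i^2}\longrightarrow\infty\qquad(i\to\infty).
\]
Thus $\delta(d)=\infty$. Since $\Omega$ is amenable, $\epsilon(d)=\infty$ too.
\end{proof}

\section{Solvability of the heat equation}

\subsection{}
Let $d\in\ND(G)$. As in \cite{BC2}, let $\mathcal C$ be the space of $x\in\Cr$ for which
\[
H_d^{\mathcal C}(x):=-\sum_{g\in G}d(g)\widehat x(g)\La(g)
\]
converges. Consider norm-differentiable functions $u:(0,\infty)\to\mathcal C$ such that
$u'(t)=H_d^{\mathcal C}(u(t))$ for all $t>0$. Such a function solves the \emph{heat problem with datum $x_0\in\Cr$} if
$\|u(t)-x_0\|\to0$ as $t\to0^+$. This is the problem studied in \cite[Theorem 4.7]{BC2}. More generally, we say that it
solves the \emph{heat problem with datum $\omega\in\Cr^*$} if $\tau(u(t)y)\to\omega(y)$ for every $y\in\Cr$. A solution with
datum $x_0$ is a solution with datum $\tau(x_0\,\cdot\,)$.

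Put $\widehat\omega(g)=\omega(\La(g)^*)$. The $g$th Fourier coefficient of a solution satisfies the scalar equation
$v'=-d(g)v$ and tends to $\widehat\omega(g)$ at $0$. Hence
\begin{equation}\label{coeff}
\widehat{u(t)}=e^{-td}\,\widehat\omega\qquad(t>0).
\end{equation}
As in \cite{BC2}, solutions are therefore unique, and the only possible solution with datum $x_0$ is $M_t^d(x_0)$.

\subsection{}
We can now state the sharp form of the existence theorem.

\begin{theorem}\label{main}
Let $d\in\ND(G)$ be nonzero. The following conditions are equivalent:
\begin{itemize}
\item[i)] The heat problem has a solution for every datum in some non-meagre subset of $\Cr$.
\item[ii)] The heat problem has a unique solution for every datum in $\Cr$.
\item[iii)] The heat problem has a unique solution for every datum in $\Cr^*$.
\item[iv)] $(G,\sigma)$ has the heat property w.r.t.~$d$.
\item[v)] $(G,\sigma)$ has the strong heat property w.r.t.~$d$.
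\item[vi)] $c_\sigma(B_d(r))$ is finite for all $r$, and $r^{-1}\log c_\sigma(B_d(r))\to0$ as $r\to\infty$.
\end{itemize}
When they hold, every solution takes its values in $CF(G,\sigma)$ and extends holomorphically to the half-plane
${\rm Re}\,t>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{exponent}, both iv) and vi) say that $N_\sigma(e^{-td})<\infty$ for all $t>0$. In that case, for
$x\in{\rm vN}(G,\sigma)$, the element $R_{e^{-td}}\widehat x\in CF(G,\sigma)$ has the same Fourier coefficients as
$\widetilde M_t^d(x)$. This gives v), and v) trivially implies iv).

iv) $\Rightarrow$ iii). Let $\omega\in\Cr^*$ and $s>0$. For finitely supported $h$,
\[
\Big|\sum_g\overline{h(g)}\,e^{-sd(g)}\widehat\omega(g)\Big|=\big|\omega\big(\La(e^{-sd}h)^*\big)\big|
\le\|\omega\|\,N_\sigma(e^{-sd})\,\|h\|_2 .
\]
So $f_s=e^{-sd}\widehat\omega$ lies in $\ell^2(G)$. For ${\rm Re}\,t>2s$, Theorem \ref{MCF} allows us to set
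\[
u(t)=R_{e^{-sd}}\big(e^{-(t-2s)d}f_s\big)=\sum_ge^{-td(g)}\widehat\omega(g)\La(g)\in CF(G,\sigma).
\]
This does not depend on $s$, so $u$ is defined for ${\rm Re}\,t>0$. The $\ell^2(G)$-valued map $t\mapsto e^{-(t-2s)d}f_s$ is
holomorphic for ${\rm Re}\,t>2s$, with derivative $-d\,e^{-(t-2s)d}f_s$. Since $R_{e^{-sd}}$ is bounded, $u$ is holomorphic, and
\[
u'(t)=-\sum_gd(g)e^{-td(g)}\widehat\omega(g)\La(g),
\]
where the series converges by Theorem \ref{MCF}. Thus $u(t)\in\mathcal C$ and $u'(t)=H_d^{\mathcal C}(u(t))$ for $t>0$. The
identity $\tau(u(t)y)=\omega(M_t^d(y))$ holds for $y=\La(g)^*$, because $d(g^{-1})=d(g)$. It therefore holds for all $y\in\Cr$.
Letting $t\to0^+$ gives the initial condition.

iii) $\Rightarrow$ ii). By (\ref{coeff}), the solution with datum $\tau(x_0\,\cdot\,)$ is $M_t^d(x_0)$, which tends to $x_0$ in norm.

ii) $\Rightarrow$ i) is Baire's theorem.

i) $\Rightarrow$ iv). Fix $t>0$. We have $M_t^d(x_0)\in\mathcal C$ for a non-meagre set of $x_0$, so $N_\sigma(de^{-td})<\infty$ by
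Theorem \ref{MCF}. It remains to deal with the region where $d$ is small. Since $d\ne0$, there are $g_0\in G$ and $a>0$ with
$d(g_0)=9a^2$. Let $E=B_d(a^2)$. By subadditivity of $d^{1/2}$, we have $4a^2\le d\le16a^2$ on $Eg_0$. So $de^{-td}$ is bounded away
from zero on $Eg_0$, and
\[
c_\sigma(E)=c_\sigma(Eg_0)<\infty .
\]
As $e^{-td}\le1_E+a^{-2}de^{-td}$, we conclude that $N_\sigma(e^{-td})<\infty$.
\end{proof}

\begin{remark}
The assumption $d\ne0$ cannot be removed. For $d=0$ the constant functions solve the heat problem, whereas iv) fails because
$CF(G,\sigma)\ne\Cr$.
\end{remark}

\section{Further comments and open questions}

\noindent{\bf 6.1}\, In \cite[5.1]{BC2} the authors ask for a group without the heat property and a function $d$ with
$0<\epsilon(d)<\infty$ and $\delta(d)=\infty$. Take $G=L_3\times\F_\infty$ and $d(g,w)=d'(g)+|w|$, with $d'$ as in Proposition
\ref{lamp}. Since $G$ contains $L_3$, it lacks the heat property, and so $\epsilon(d)>0$. Lemma \ref{semi} and Example \ref{free}
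give $\epsilon(d)\le\delta(d')/2<\infty$. Finally, $\delta(d)=\infty$ because $d$ is not proper.

\medskip\noindent{\bf 6.2}\, The space $MCF(G,\sigma)$ does depend on $\sigma$. Let $G=\bigoplus_{\mathbb N}\Z_2$, with basis
$E=\{e_n\}$, and let $\sigma(g,h)=(-1)^{\sum_{i>j}g_ih_j}$. The operators $\La(e_n)$ are anticommuting self-adjoint unitaries. So
$c_\sigma(E)\le\sqrt2$, while $c(E)=\infty$. It also follows that $\sum_nn^{-1}\La(e_n)$ lies in
$CF(G,\sigma)\setminus W(G,\sigma)$. Hence Bo\.zejko's equality $W(G)=CF(G)$ for amenable groups \cite{Bo1} does not extend to the
twisted case. We do not know whether $(G,\sigma)$ can have the heat property when $G$ does not.

\medskip\noindent{\bf 6.3}\, If $(G,\sigma)$ has the heat property w.r.t.~$d$, then $d$ is unbounded on every infinite subgroup, by
Lemma \ref{basic} and Theorem \ref{exponent}. So no infinite subgroup of $G$ has relative property (T). In particular,
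$\Z^2\rtimes SL(2,\Z)$ does not have the heat property. The proof of Theorem \ref{nonH} shows that infinite \emph{subsets} with
relative property (T) can occur. For nonamenable groups we have no random walk criterion comparable to Theorem \ref{entropy}. We also
leave open the question, raised in \cite{BC2}, whether the heat property implies $K$-amenability.

\end{document}
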